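\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\bs}{\boldsymbol}
\newcommand{\V}{V_{\bs\La}}
\newcommand{\Sl}{\Sigma_{\bs l}}
\newcommand{\Hess}{\operatorname{Hess}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A Determinant Identity and the Norm of a Bethe Vector]
{A Determinant Identity \\ and the Norm of a Bethe Vector}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Mukhin and Varchenko that, in the
$sl_{r+1}$ Gaudin model, the Shapovalov norm of a Bethe vector is the Hessian
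of the logarithm of the master function. The proof consists in applying one
elementary determinant identity twice. It works for every simple Lie algebra,
for arbitrary highest weights, and at every critical point. The same
computation shows that Bethe vectors are well defined and mutually orthogonal.
\end{abstract}

\maketitle

\section{Introduction}

The Bethe ansatz produces common eigenvectors of the hamiltonians of a quantum
integrable model from solutions of a system of algebraic equations. In many
models the norm of such an eigenvector is a Jacobian of that system, see for
example \cite{Ko, HLPRS}.

The Gaudin model \cite{G} is determined by a simple Lie algebra $\g$, a tensor
product $\V$ of $n$ irreducible highest weight $\g$-modules, and distinct
complex numbers $z_1,\dots,z_n$. Its Bethe ansatz is formulated in terms of two
functions of auxiliary variables $t=(t_1,\dots,t_l)$, both coming from
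\cite{SV}: the scalar master function $\Phi(t)$ and the $\V$-valued universal
weight function $\omega(t)$. At a critical point of $\Phi$ the vector
$\omega(t)$ satisfies the eigenvector equations for the Gaudin hamiltonians
\cite{RV} and is called a Bethe vector. Its norm with respect to the tensor
Shapovalov form $S$ is given by
\begin{equation}\label{main formula}
S(\omega(t),\omega(t))\ =\ \Hess_t\,\log\Phi(t)\,.
\end{equation}
In particular, a non-degenerate critical point gives a non-zero vector.

Formula \eqref{main formula} was conjectured in \cite{RV} and established for
$sl_2$ in \cite{V1}. For $sl_{r+1}$, dominant integral weights, and
non-degenerate critical points it is the main result of Mukhin and Varchenko
\cite[Theorem 7.1]{MV}. Their proof lets the points $z_s$ collide, and relies on
a bound for the number of critical points and on explicitly solved cases with
$n=2$. Varchenko \cite[Theorem 5.2]{V2} gave a second proof, for all simple
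$\g$ and for isolated critical points with $t_1,\dots,t_l,z_1,\dots,z_n$
distinct, see also \cite{V3}. It is the simplest proof known to us. It takes
place in the space of flags of an arrangement of hyperplanes and has two
substantial ingredients. One is the theory of \cite{SV}, which identifies the
Shapovalov form with a form on skew-symmetric flags. The other is the
orthogonality of the vectors assigned to different critical points, obtained by
constructing hamiltonians for generic arrangements and passing to a limit.

\bigskip

In this paper we prove \eqref{main formula} by a direct computation, for all
simple $\g$, all highest weights, and all critical points, see Theorem
\ref{norm thm}. We use no arrangements, no hamiltonians, and no information on
the critical set. From representation theory we need only the commutation
relations and the non-degeneracy of the Shapovalov form.

The proof goes as follows. Lemma \ref{det lemma} says that certain sums of the
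coefficients of $\omega$ are determinants. We apply it to each of the two
arguments of $S(\omega(t),\omega(u))$. The first time the determinant is
triangular. The second time we get
\begin{equation}\label{intro scalar}
S(\omega(t),\omega(u))\ =\ \sum_{\sigma}\ \det M(t,u^\sigma)\,,
\end{equation}
where $\sigma$ permutes the variables attached to the same simple root, and
$M(t,u)$ is an explicit matrix such that $M(t,t)$ is the matrix of second
derivatives of $\log\Phi$. If $t$ and $u$ are critical points, then $M(t,u)$
annihilates the vector $t-u$. So for $u=t$ only the term with $\sigma=1$
survives, and this is \eqref{main formula}.

\bigskip

Besides \cite{V2}, the closest earlier work is that of Cachazo, He, and Yuan
\cite{CHY} on scattering equations. Their Proposition 3, for which they also
credit Stieberger and Taylor, amounts to \eqref{intro scalar} with $n=1$ and no
repeated simple roots. The role of $S$ is played there by the KLT kernel; on
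this kernel as a Shapovalov form see \cite{FVW}. The comparison of residues in
Lemma \ref{det lemma} and the null vector argument in Theorem \ref{norm thm}
have their prototypes in Propositions 3 and 1 of \cite{CHY}. Formula
\eqref{intro scalar} can also be extracted from \cite[Section 4.1]{V2} combined
with \cite{SV}. Our contribution is the proof: with non-symmetric coefficients
allowed, a single identity performs both summations in
$S(\omega(t),\omega(u))$, for any $n$ and with repeated roots.

\bigskip

Section \ref{sec vectors} fixes notation. In Section \ref{sec shap} we evaluate
the Shapovalov form on monomials, and in Section \ref{sec det} we prove the
determinant identity. Formulas \eqref{intro scalar} and \eqref{main formula}
are deduced in Section \ref{sec norms}.

\section{Bethe Vectors}\label{sec vectors}

\subsection{The Lie algebra and its modules}
Let $\g$ be a complex simple Lie algebra with Cartan subalgebra $\h$, simple
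roots $\al_1,\dots,\al_r$, and a non-degenerate invariant form $(\,,)$. Choose
root vectors $E_k,F_k$ of weights $\al_k,-\al_k$ so that
\begin{equation}\label{relations}
[E_k,F_m]=\delta_{km}H_k\,,\qquad
\langle\la,H_k\rangle=(\la,\al_k)\quad\text{for all }\la\in\h^*.
\end{equation}
For $\g=sl_{r+1}$ and $(\al_k,\al_k)=2$ these are the Chevalley generators used
in \cite{MV}.

Fix weights $\La_1,\dots,\La_n\in\h^*$ and distinct numbers
$z_1,\dots,z_n\in\C$. Let $V_{\La_s}$ be the irreducible module with highest
weight $\La_s$ and highest weight vector $v_s$, and let
$\V=V_{\La_1}\otimes\dots\otimes V_{\La_n}$.

Fix non-negative integers $\bs l=(l_1,\dots,l_r)$ with sum $l$. Put
$J=\{1,\dots,l\}$ and let $c:J\to\{1,\dots,r\}$ be the non-decreasing map taking
the value $k$ exactly $l_k$ times. We call $c(i)$ the \emph{color} of $i$.
Denote by $W\subset\V$ the subspace of weight
$\sum_s\La_s-\sum_k l_k\al_k$.

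\subsection{The master function}
Throughout the paper the indices $i,j$ run over $J$ and the index $p$ runs over
$\{1,\dots,l+n\}$. We extend points $t,u\in\C^l$ by setting
\[
t_{l+s}\ =\ u_{l+s}\ =\ z_s\,,\qquad s=1,\dots,n\,.
\]
Define numbers $a_{ip}$, $p\ne i$, by
\[
a_{ij}=-(\al_{c(i)},\al_{c(j)})\,,\qquad a_{i,l+s}=(\al_{c(i)},\La_s)\,.
\]
Up to a factor independent of $t$, the \emph{master function} is
\[
\Phi(t)\ =\ \prod_{i\in J}\ \prod_{p>i}\ (t_i-t_p)^{-a_{ip}}.
\]
It is considered on the set $U\subset\C^l$ of points such that $t_i\neq t_p$
whenever $a_{ip}\ne0$. Fractions with numerator $a_{ip}=0$ are always omitted.
A point $t\in U$ is \emph{critical} if all of the functions
\begin{equation}\label{bae}
B_i(t)\ =\ -\frac{\partial\log\Phi}{\partial t_i}\ =\
\sum_{p\neq i}\frac{a_{ip}}{t_i-t_p}
\end{equation}
vanish at $t$. It is \emph{non-degenerate} if the Hessian
$\Hess_t\log\Phi=\det(\partial^2\log\Phi/\partial t_i\partial t_j)$ is not zero
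there.

Let $\Sl$ be the group of color preserving permutations of $J$. We let them fix
$l+1,\dots,l+n$, so that $a_{\sigma(i),\sigma(p)}=a_{ip}$. Define $t^\sigma$ by
$t^\sigma_p=t_{\sigma(p)}$. The map $t\mapsto t^\sigma$ preserves $U$ and the
critical set. If $i\ne j$ have the same color, then $a_{ij}\neq0$. Hence
\begin{equation}\label{free}
t^\sigma\neq t\qquad\text{for}\quad t\in U,\ \ \sigma\neq 1\,.
\end{equation}

\subsection{The universal weight function}
An \emph{array} $\pi$ is a list of $n$ rows, the $s$-th of the form
$(i_1,\dots,i_m,l+s)$ with $m\geq0$, in which every element of $J$ appears
exactly once. We write $i<_\pi p$ if $p$ stands in the same row as $i$ and to
the right of $i$.

To the row $(i_1,\dots,i_m,l+s)$ assign the vector and the function
\[
F_{c(i_1)}\cdots F_{c(i_m)}v_s\,,\qquad
\frac1{(t_{i_1}-t_{i_2})\cdots(t_{i_{m-1}}-t_{i_m})(t_{i_m}-z_s)}\,,
\]
which for $m=0$ are $v_s$ and $1$. Let $F_\pi v$ be the tensor product of these
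vectors over the rows of $\pi$, and $\omega_\pi(t)$ the product of these
functions. The vectors $F_\pi v$ span $W$. The \emph{universal weight function}
is the $W$-valued rational function
\[
\omega(t)\ =\ \sum_\pi\ \omega_\pi(t)\,F_\pi v\,,
\]
the sum being over all arrays. This is the function of \cite[Section 2.2]{MV}:
the pairs $(I,\sigma)$ labeling its terms there are our arrays. We will see in
Theorem \ref{scalar thm} that $\omega$ is regular on $U$. Its values at critical
points are the \emph{Bethe vectors}.

\section{The Shapovalov Form}\label{sec shap}

The module $V_{\La_s}$ carries a unique symmetric bilinear form $S_s$ with
$S_s(v_s,v_s)=1$ and $S_s(F_kx,y)=S_s(x,E_ky)$ for all $k,x,y$. Different weight
subspaces are orthogonal. The form is non-degenerate, since its kernel is a
proper submodule. Thus the \emph{tensor Shapovalov form}
$S=S_1\otimes\dots\otimes S_n$ is non-degenerate on $W$.

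The following computation is standard, cf.\ \cite{SV}.

\begin{lemma}\label{shap lemma}
For any arrays $\pi,\rho$ we have
\begin{equation}\label{shap formula}
S(F_\pi v,F_\rho v)\ =\ \sum_{\sigma\in\Sl}\ \prod_{i\in J}\
\sum_{\substack{p\,:\ i<_\pi p,\\ \sigma(i)<_\rho\sigma(p)}} a_{ip}\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{relations}, for a row $(j_1,\dots,j_m,l+s)$ the vector
$E_kF_{c(j_1)}\cdots F_{c(j_m)}v_s$ equals
\[
\sum_{h\,:\ c(j_h)=k}
\big(a_{j_h,j_{h+1}}+\dots+a_{j_h,j_m}+a_{j_h,l+s}\big)\
F_{c(j_1)}\cdots\widehat{F_{c(j_h)}}\cdots F_{c(j_m)}v_s\,.
\]
In words, $E_k$ erases an entry $j$ of color $k$, and the coefficient is the sum
of $a_{jp}$ over the entries $p$ to the right of $j$.

Read each row of $\pi$ from left to right and move the operators $F_{c(i)}$, one
at a time, to the second argument of $S$. There $F_{c(i)}$ becomes $E_{c(i)}$
and erases an entry $\sigma(i)$ of the same color from the corresponding row of
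$\rho$. The ways to erase all of $J$ are labeled by those $\sigma\in\Sl$ which
map each row of $\pi$ onto the corresponding row of $\rho$. When $\sigma(i)$ is
erased, the other entries still present in its row are the $\sigma(p)$ with
$i<_\pi p$. Since $a_{\sigma(i),\sigma(p)}=a_{ip}$, the coefficient at this step
is the $i$-th factor in \eqref{shap formula}.

The remaining $\sigma$ contribute zero to \eqref{shap formula}. Indeed, suppose
that $\sigma$ sends some entry of the $s$-th row of $\pi$ outside the $s$-th row
of $\rho$. For the rightmost such entry $i$, the sum over $p$ is empty.
\end{proof}

\section{A Determinant Identity}\label{sec det}

Given numbers $w_{ip}$, $p\neq i$, denote by $L(w_{ip})$ the $l\times l$ matrix
$L$ with entries
\[
L_{ii}=\sum_{p\neq i}w_{ip}\,,\qquad L_{ij}=-w_{ij}\quad (j\neq i)\,.
\]
We do not assume that $w_{ij}=w_{ji}$.

\begin{lemma}\label{det lemma}
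For arbitrary complex numbers $b_{ip}$, $p\ne i$, we have an identity of
rational functions of $t$ and $z$,
\begin{equation}\label{det formula}
\sum_\pi\ \omega_\pi(t)\ \prod_{i\in J}\ \sum_{p\,:\ i<_\pi p}b_{ip}
\ =\ \det L\Big(\frac{b_{ip}}{t_i-t_p}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Call the left side $A$ and the right side $D$. We use induction on $l$. For
$l=0$ both sides are $1$. Let $l>0$ and fix distinct $t_1,\dots,t_l$.

Choose $s$, put $q=l+s$, and consider $A$ and $D$ as functions of $z_s$. This
variable enters $\omega_\pi$ only through the factor $1/(t_i-z_s)$, where $i$ is
the left neighbor of $q$, if there is one. It enters the matrix only through the
summand $b_{iq}/(t_i-z_s)$ of each diagonal entry $L_{ii}$. So $A$ and $D$ are
bounded at infinity and have at most simple poles, at the points $z_s=t_i$.

Fix $i$. Let $A'$ and $D'$ be the two sides of \eqref{det formula} for the set
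$J\setminus\{i\}$, with $z_s$ replaced by $t_i$ and every $b_{jq}$ replaced by
$b_{jq}+b_{ji}$. We claim that
\[
(t_i-z_s)\,A\,\big|_{z_s=t_i}=\ b_{iq}\,A'\,,\qquad
(t_i-z_s)\,D\,\big|_{z_s=t_i}=\ b_{iq}\,D'\,.
\]
Only the arrays whose $s$-th row ends in $i,q$ contribute to the first
expression. Erasing $i$ identifies them with the arrays for $J\setminus\{i\}$.
For such an array the $i$-th factor of the product is $b_{iq}$, and any other
factor contains $b_{ji}$ exactly when it contains $b_{jq}$. This gives the first
equality. The second expression is $b_{iq}$ times the minor obtained by deleting
the $i$-th row and column and setting $z_s=t_i$. In the $j$-th diagonal entry of
this minor the summands with $p=i$ and $p=q$ add up to
$(b_{jq}+b_{ji})/(t_j-t_i)$. So the minor is $D'$.

By induction $A'=D'$. Therefore $A-D$ has no poles and does not depend on $z_s$.
This holds for every $s$. Now let all of $z_1,\dots,z_n$ tend to infinity. Every
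$\omega_\pi$ tends to zero, so $A\to0$. The matrix tends to a matrix with zero
row sums, so $D\to0$. Hence $A=D$.
\end{proof}

\noindent
{\bf Remark.} Through the matrix-tree theorem, Lemma \ref{det lemma} is a
generating function for the well known partial fraction expansions of products
of $1/(t_i-t_p)$ over the edges of a rooted forest. For the KLT kernel that
point of view is developed in \cite{CZ}. We do not use it.

\section{Norms of Bethe Vectors and Hessians}\label{sec norms}

\subsection{Scalar products at arbitrary points}
For $t,u\in U$ set
\[
M(t,u)\ =\ L\Big(\frac{a_{ip}}{(t_i-t_p)(u_i-u_p)}\Big).
\]
Differentiating \eqref{bae} we see that
\begin{equation}\label{hess}
\det M(t,t)\ =\ \Hess_t\,\log\Phi(t)\,.
\end{equation}

\begin{theorem}\label{scalar thm}
The function $\omega$ is regular on $U$, and for all $t,u\in U$ we have
\begin{equation}\label{scalar formula}
S(\omega(t),\omega(u))\ =\ \sum_{\sigma\in\Sl}\ \det M(t,u^\sigma)\,.
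\end{equation}
\end{theorem}

\begin{proof}
First let $t$ and $u$ be generic. Fix an array $\pi$. Put $b_{ip}=a_{ip}$ if
$i<_\pi p$, and $b_{ip}=0$ otherwise. Multiply \eqref{shap formula} by
$\omega_\rho(u)$ and sum over $\rho$. In the term labeled by $\sigma$, replace
$\rho$ by the array $\sigma\rho$ obtained by applying $\sigma$ to all entries.
The condition $\sigma(i)<_{\sigma\rho}\sigma(p)$ means $i<_\rho p$, and
$\omega_{\sigma\rho}(u)=\omega_\rho(u^\sigma)$. By Lemma \ref{det lemma},
\[
S(F_\pi v,\omega(u))\ =\
\sum_{\sigma}\sum_\rho\ \omega_\rho(u^\sigma)\prod_{i\in J}\
\sum_{p\,:\ i<_\rho p}b_{ip}
\ =\ \sum_\sigma\ \det L\Big(\frac{b_{ip}}{u^\sigma_i-u^\sigma_p}\Big).
\]
If $J$ is listed in the order in which it appears in $\pi$, row after row, then
these matrices are upper triangular. Hence
\begin{equation}\label{half}
S(F_\pi v,\omega(u))\ =\ \sum_\sigma\ \prod_{i\in J}\ \sum_{p\,:\ i<_\pi p}\
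\frac{a_{ip}}{u^\sigma_i-u^\sigma_p}\,.
\end{equation}
Multiply \eqref{half} by $\omega_\pi(t)$, sum over $\pi$, and apply Lemma
\ref{det lemma} again, now with $b_{ip}=a_{ip}/(u^\sigma_i-u^\sigma_p)$. The
result is \eqref{scalar formula}.

The right side of \eqref{half} is regular on $U$. The vectors $F_\pi v$ span $W$
and $S$ is non-degenerate on $W$, so $\omega$ is regular on $U$ too. By
continuity \eqref{scalar formula} holds for all $t,u\in U$.
\end{proof}

\noindent
{\bf Example.} Let $\g=sl_2$, $n=1$, $z_1=0$, $l=2$, and $m=(\al_1,\La_1)$. Then
$\omega(t)=F_1^2v_1/(t_1t_2)$ and
\[
\det M(t,u)\ =\ \frac{m^2}{t_1t_2u_1u_2}-\frac{2m}{(t_1-t_2)(u_1-u_2)}
\Big(\frac1{t_1u_1}+\frac1{t_2u_2}\Big).
\]
Adding the same expression with $u_1$ and $u_2$ exchanged gives
$2m(m-1)/(t_1t_2u_1u_2)$. This agrees with $S(F_1^2v_1,F_1^2v_1)=2m(m-1)$.

\subsection{Scalar products at critical points}

\begin{theorem}\label{norm thm}
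Let $t$ be any critical point of $\Phi$. Then
\[
S(\omega(t),\omega(t))\ =\ \Hess_t\,\log\Phi(t)\,.
\]
If $u$ is a critical point outside the $\Sl$-orbit of $t$, then
$S(\omega(t),\omega(u))=0$.
\end{theorem}

\begin{proof}
Let $t,u\in U$. Since $t_p-u_p=0$ for $p>l$, the $i$-th coordinate of the vector
$M(t,u)\,(t-u)$ is
\[
\sum_{p\neq i}\ a_{ip}\,\frac{(t_i-u_i)-(t_p-u_p)}{(t_i-t_p)(u_i-u_p)}
\ =\ \sum_{p\neq i}\Big(\frac{a_{ip}}{u_i-u_p}-\frac{a_{ip}}{t_i-t_p}\Big)
\ =\ B_i(u)-B_i(t)\,.
\]
So $\det M(t,u)=0$ for any two distinct critical points $t,u$.

If $t$ and $u$ are critical points in different orbits, then all terms of
\eqref{scalar formula} vanish. If $u=t$, then by \eqref{free} all terms with
$\sigma\neq1$ vanish, and the remaining term is \eqref{hess}.
\end{proof}

\begin{corollary}
A critical point is non-degenerate if and only if its Bethe vector has non-zero
norm. The Bethe vectors of non-degenerate critical points taken from distinct
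orbits are non-zero and linearly independent. \hfill$\square$
\end{corollary}

For $\g=sl_{r+1}$, Theorem \ref{norm thm} contains \cite[Theorem 7.1]{MV}. This
includes the critical points at which $t_i=t_p$ for some pairs with $a_{ip}=0$.

\medskip\noindent
{\bf Remark.} For general $\g$, the Chevalley generators are $E_k/d_k$, $F_k$,
where $d_k=(\al_k,\al_k)/2$. If they are used to define the Shapovalov form,
then the form on $W$ is multiplied by $\prod_k d_k^{-l_k}$, and so is the right
side of \eqref{main formula}.

\end{document}
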